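\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}

\title[GPT cancellation of every order]
{GPT Cancellation of Every Order in Noncircular Multilayers:
Nondegeneracy and Global Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study planar isotropic multilayers whose generalized polarization tensors (GPTs) vanish up to a prescribed order.
Deng, Liu, and Tao showed that $K$ nearly circular coatings around a perturbed disk cancel all contracted GPTs of total degree at most $2K+1$, provided that $2K+2$ determinants are nonzero.
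They checked this by computer for one structure with $K=3$.
We prove that, for every $K$ and every core conductivity different from the background, a radial structure with nonzero determinants exists for all radii outside a proper algebraic set.
The cancellation itself is possible near every system of concentric circles, and the degree $2K+1$ is optimal there.
We also treat the two global questions left open in their work.
On an open dense set of fixed cyclic geometries, containing all conformal level-curve geometries, the cancelling conductivities continue from the homogeneous state to every core conductivity.
Global uniqueness is false for every $K\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a bounded, uniformly positive scalar conductivity on $\R^2$ that equals one outside a bounded set.
A harmonic incident field $H$ generates the potential $u_H$ determined by
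\begin{equation}\label{eq:problem}
 \nabla\cdot(\sigma\nabla u_H)=0\quad\text{in }\R^2,
 \qquad (u_H-H)(x)=O(|x|^{-1})\quad\text{as }|x|\to\infty.
\end{equation}
The multipole coefficients of $u_H-H$ are the contracted generalized polarization tensors (CGPTs).
Each has an incident order $n$ and an outgoing order $m$, and it is multiplied by $\varepsilon^{m+n}$ when the inclusion is shrunk by the factor $\varepsilon$.
Coatings that cancel the CGPTs with $m+n\leq2K+1$ therefore lower the visibility of a small inclusion from $\varepsilon^2$ to $\varepsilon^{2K+2}$.

Ammari, Kang, Lee, and Lim \cite{AKLL} introduced this method for concentric disks.
Sun and Deng \cite{SD} proved by degree theory that $K$ concentric coatings of arbitrary radii can always be tuned in this way, and they proved uniqueness for proportional radii.
Noncircular structures were computed by shape optimization in \cite{FKL} and studied on conformal level curves in \cite{CKL}.
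First-order cancellation around perturbed disks was proved in \cite{KLS}.
Very recently, Choi \cite{Choi} showed that two large coatings around any analytic core cancel the CGPTs with $n=1$ up to any outgoing order.
That result does not cover higher incident orders.

The work closest to ours is that of Deng, Liu, and Tao \cite{DLT}.
Their principal theorem starts from a radial GPT-vanishing structure and compensates a small deformation of the core by adjusting $K$ conductivities and finitely many Fourier modes of $K$ interfaces.
It assumes that one material determinant and $2K+1$ interface determinants are nonzero.
This assumption is certified by interval arithmetic for $K=3$, core conductivity $4$, and one set of radii.
On a fixed geometry with cyclic symmetry, they also obtain cancellation by tuning only the conductivities.
For $K\geq2$ this requires a weak core, a small core, or nearly circular interfaces, and they leave global continuation and global uniqueness open.

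We prove the following results, listed in the order in which they appear.

\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*,itemsep=0.5em]
\item \emph{Global continuation on fixed cyclic geometries.}
On every such geometry, the solution set through the homogeneous state is unbounded.
On an open dense set of geometries it reaches every core conductivity.
This set contains all conformal level-curve geometries, however far they are from circles.

\item \emph{Failure of global uniqueness.}
For every $K\geq2$, some conformal level-curve geometry carries two different cancelling coatings for the same core.

\item \emph{A rule of signs.}
An inhomogeneous radial structure with $K$ coatings is neutral to at most $K$ harmonic orders, consecutive or not.

\item \emph{Symmetry-free cancellation for every $K$.}
For every core conductivity other than one, the hypothesis of \cite[Theorem~6.2]{DLT} holds at some radial structure for all radii outside a proper algebraic set.
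For all radii without exception, every core close to the disk admits $K$ nearly circular coatings that cancel all CGPTs of total degree at most $2K+1$.
Total degree $2K+2$ cannot be reached near these circles.
\end{enumerate}

Item (iv), stated as Theorem~\ref{thm:main}, is our principal result.
No proof is computer-assisted.
For (i) we combine Keller's duality \cite{Keller} with Borsuk's theorem.
For (iii) we use the entropy method of Byrnes, Georgiou, and Lindquist \cite{BGL} to build a nonlinear Budan--Fourier sequence.
For (iv) we evaluate the determinants at widely separated radii and then continue along an algebraic curve, in the spirit of Dancer \cite{Dancer}.

Two questions are not settled.
We do not prove that the radial structure is unique for all radii, so (iv) concerns a suitable radial structure rather than all of them.
In (i), density refers to uniform closeness of the interfaces, and on the remaining geometries we obtain cancellation only if a coating is allowed to be insulating or perfectly conducting.

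\subsection*{Organization of the paper}

Section~\ref{sec:setup} fixes notation and treats duality and extreme conductivities.
Section~\ref{sec:cyclic} states the results under cyclic symmetry.
Section~\ref{sec:radial} contains the radial analysis, and Section~\ref{sec:proofs} proves the cyclic results.
The principal theorem is stated and proved in Section~\ref{sec:free}.

\section{Formulation, duality, and extreme conductivities}\label{sec:setup}

\subsection{Multilayers and their CGPTs}

A \emph{geometry} is a chain $D_0\Subset D_1\Subset\cdots\Subset D_K$ of bounded simply connected $C^{1,\alpha}$ domains.
The distance between two geometries is the largest uniform distance between the signed distance functions of corresponding domains.
The core $D_0$ has conductivity $\sigma_0=\kappa$, the coating $\mathcal A_j=D_j\setminus\overline{D_{j-1}}$ has conductivity $\sigma_j=e^{\eta_j}$, and the background has $\sigma_{K+1}=1$.
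Put
\[
 \gamma_j=\frac{\sigma_j-\sigma_{j+1}}{\sigma_j+\sigma_{j+1}},\qquad 0\leq j\leq K.
\]
Following \cite{DLT}, for harmonic polynomials $F,H$ we set
\[
 \mathscr M_\sigma(F,H)=\int_{\R^2}(\sigma-1)\nabla u_H\cdot\nabla F\dd x,
 \qquad
 \mathbb N^{(1)}_{mn}=\mathscr M_\sigma(z^m,z^n),\quad
 \mathbb N^{(2)}_{mn}=\mathscr M_\sigma(\bar z^m,z^n).
\]
The form $\mathscr M_\sigma$ is symmetric and complex bilinear.
For large $|z|$, the solution $U_n$ with incident field $z^n$ is
\begin{equation}\label{eq:expansion}
 U_n=z^n-\sum_{m\geq1}\frac{\mathbb N^{(1)}_{mn}z^{-m}+\mathbb N^{(2)}_{mn}\bar z^{-m}}{4\pi m}.
\end{equation}
Define the real numbers $\G_n=\mathbb N^{(2)}_{nn}/(2\pi n)$ and the vector $\G=(\G_1,\ldots,\G_K)$.
A vector $\eta\in\R^K$ with $\G=0$ is called a \emph{root}.
The CGPTs are analytic in $\sigma$, and the standard sensitivity formula reads
\begin{equation}\label{eq:sensitivity}
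 D\G_n[\sigma](\dot\sigma)=\frac1{2\pi n}\int\dot\sigma\,|\nabla U_n|^2\dd x.
\end{equation}

A geometry is \emph{$C_Q$-symmetric} if every $D_j$ is invariant under rotation by $2\pi/Q$ about the origin.
If it is, and $Q>2K$, then $\G=0$ is equivalent to the vanishing of all CGPTs with $m,n\leq K$ \cite[Proposition~2.1]{DLT}.
If $Q\geq2K+2$, it is also equivalent to
\begin{equation}\label{eq:triangle}
 \mathbb N^{(1)}_{mn}=\mathbb N^{(2)}_{mn}=0\qquad\text{whenever }m+n\leq2K+1;
\end{equation}
see \cite[Proposition~7.1]{DLT}.

\subsection{Duality and the closed cube of conductivities}

The first lemma is Keller's duality \cite{Keller}, written for CGPTs.

\begin{lemma}\label{lem:duality}
Replacing $\sigma$ by $1/\sigma$ preserves $\mathbb N^{(1)}_{mn}$ and changes the sign of $\mathbb N^{(2)}_{mn}$.
\end{lemma}

\begin{proof}
By \eqref{eq:problem}, the form $\sigma(\partial U_n\dd z-\bar\partial U_n\dd\bar z)$ is closed, so it equals $\mathrm dV$ for some $V$.
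Then $\sigma^{-1}(\partial V\dd z-\bar\partial V\dd\bar z)=\mathrm dU_n$ is closed, so $V$ solves the equation for $1/\sigma$.
Up to a constant, its expansion is \eqref{eq:expansion} with the antiholomorphic terms negated.
\end{proof}

Let $B$ be a disk containing $\overline{D_K}$, and let $H$ be real.
The Dirichlet principle gives
\begin{equation}\label{eq:variational}
 \mathscr M_\sigma(H,H)=\inf_{u\in H^1_{\rm loc}}\Bigl\{\int_B\sigma|\nabla u|^2\dd x+R_H(u)\Bigr\},
\end{equation}
where
\[
 R_H(u)=\int_B|\nabla H|^2\dd x-2\int_{\partial B}u\,\partial_\nu H\dd s
 +\int_{\R^2\setminus B}|\nabla(u-H)|^2\dd x.
\]
In particular, $\mathscr M_\sigma(H,H)$ increases with $\sigma$.
The trace inequality bounds $R_H$ from below, and a competitor that is constant on $B$ bounds the infimum from above.
Hence
\begin{equation}\label{eq:energy}
 \int_B\sigma|\nabla u_H|^2\dd x\leq C(H,B)\qquad\text{for every }\sigma.
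\end{equation}

\begin{lemma}\label{lem:cube}
Every CGPT extends to a jointly continuous function of the geometry and of $(\sigma_0,\ldots,\sigma_K)\in[0,\infty]^{K+1}$.
If $\sigma_j\in\{0,\infty\}$, the extension does not depend on $D_i$ or $\sigma_i$ for $i<j$.
\end{lemma}

\begin{proof}
By polarization it suffices to treat $\mathscr M_\sigma(H,H)$.
First fix the geometry, and let finite positive conductivities tend to a boundary point of the cube.
Let $j$ be the largest index whose limit is $0$ or $\infty$.
By Lemma~\ref{lem:duality} we may assume $\sigma_j\to0$.
Let $m_0$ be the infimum \eqref{eq:variational} with $\sigma=0$ in $D_j$ and with the limiting values elsewhere.
Dropping the integral over $D_j$ and using \eqref{eq:energy} gives $\liminf\mathscr M_\sigma(H,H)\geq m_0$.
Now multiply an almost minimizer for $m_0$ by a cutoff that equals one outside $D_j$ and, if $j\geq1$, vanishes on $D_{j-1}$.
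Its energy in $D_j$ is $O(\sigma_j)$, so $\limsup\mathscr M_\sigma(H,H)\leq m_0$.
This proves the assertions for a fixed geometry.

Next choose smooth vector fields $X_j$, with disjoint supports in $B$, that point strictly outward on $\partial D_j$.
Fix a small $t>0$.
For every sufficiently close geometry with the same phase values, the conductivity lies pointwise between two conductivities $\sigma\circ\Psi^{-1}$, where each $\Psi$ is the time-$t$ flow of a field $\sum_j\pm X_j$.
Composition with $\Psi^{\pm1}$ leaves $R_H$ unchanged and multiplies the energy in $B$ by $1+O(t)$.
By monotonicity and \eqref{eq:energy}, the response changes by $O(t)$, uniformly in the conductivities.
\end{proof}

The values $0$ and $\infty$ describe an insulator and a floating perfect conductor.
Lemma~\ref{lem:duality} and the selection rules extend to them by continuity.
When $D_j$ is insulating, \eqref{eq:variational} is a coercive problem outside $D_j$, so analyticity and \eqref{eq:sensitivity} hold there as well.
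Taking $u=H$ in \eqref{eq:variational} shows that
\begin{equation}\label{eq:bare}
 \G_n<0\quad\text{for an insulator in the unit background.}
\end{equation}

\section{Global results under cyclic symmetry}\label{sec:cyclic}

Throughout this section $K\geq1$, $Q>2K$, and all geometries are $C_Q$-symmetric.
The proofs are given in Section~\ref{sec:proofs}.

\subsection{Continuation in the core conductivity}

\begin{definition}
A geometry is \emph{exceptional} if, for some $1\leq j\leq K-1$, one has $\G=0$ with $D_j$ insulating and some finite positive $\sigma_{j+1},\ldots,\sigma_K$.
\end{definition}

This condition imposes $K$ equations on fewer than $K$ unknowns, and it does not involve the core.

\begin{theorem}\label{thm:continuation}
Fix a geometry.
Let $\mathcal C$ be the connected component of the origin in $\{(\log\kappa,\eta)\in\R^{K+1}:\G=0\}$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
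\item The set $\mathcal C$ is unbounded.
For every $\kappa\in[0,\infty]$, one has $\G=0$ for some $(\sigma_1,\ldots,\sigma_K)\in[0,\infty]^K$.
\item If the geometry is not exceptional, every $\kappa\in[0,\infty]$ has a root $\eta\in\R^K$, and the roots are bounded uniformly in $\kappa$.
For every $0<\kappa<\infty$, one of them lies on $\mathcal C$.
\end{enumerate}
\end{theorem}

Call a geometry \emph{conformal} if $\partial D_j=\Phi(\{|w|=r_j\})$ for $1\leq j\leq K$, where $\Phi(w)=w+\sum_{\ell\geq1}a_\ell w^{1-\ell Q}$ is univalent in $|w|>r_*$ and $r_*<r_1<\cdots<r_K$.
The core $D_0\Subset D_1$ is any symmetric domain.

\begin{theorem}\label{thm:generic}
The nonexceptional geometries form an open dense subset of the $C_Q$-symmetric geometries.
This subset contains every conformal geometry.
\end{theorem}

In particular, one may take for $\Phi$ the exterior Riemann map of the core.
Thus every $C_Q$-symmetric core, of any conductivity, can be made $K$-GPT-vanishing by finite positive coatings on any $K$ of its exterior level curves.
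This removes the smallness assumption from \cite[Theorem~3.8]{DLT}.

\subsection{Nonuniqueness}

The following examples belong to the family of finite Laurent maps used in \cite{DLT}.

\begin{theorem}\label{thm:nonunique}
Let $K\geq2$.
There are a finite Laurent map $\Phi$ and radii $r_0<\cdots<r_K$ such that the geometry $\partial D_j=\Phi(\{|w|=r_j\})$, $0\leq j\leq K$, has at least two roots for every $\kappa$ near one.
The shape norm $\sum_\ell(\ell Q-1)|a_\ell|r_0^{-\ell Q}$ can be arbitrarily small.
\end{theorem}

\section{The radial problem: a rule of signs and separated radii}\label{sec:radial}

Let $D_j=B_{r_j}$, $x_j=r_j^2$, and $\tau_j=x_{j-1}/x_j$.
In phase $j$ write $U_n=(a_{j,n}r^n+b_{j,n}r^{-n})e^{in\theta}$, with $a_{K+1,n}=1$.
For $\operatorname{Re}\lambda>0$ define
\begin{equation}\label{eq:recursion}
 \rho_0(\lambda)=\gamma_0,\qquad
 \rho_j(\lambda)=\frac{\gamma_j+\tau_j^\lambda\rho_{j-1}(\lambda)}{1+\gamma_j\tau_j^\lambda\rho_{j-1}(\lambda)}.
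\end{equation}
Here $\gamma_0=-1$ if $\kappa=0$ and $\gamma_0=1$ if $\kappa=\infty$.
Then $|\rho_j|\leq1$, and the transmission conditions give
\begin{equation}\label{eq:amplitudes}
\begin{gathered}
 b_{j+1,n}=-a_{j+1,n}x_j^n\rho_j(n),\qquad \G_n=2x_K^n\rho_K(n),\\
 a_{j,n}\bigl(1-\tau_j^n\rho_{j-1}(n)\bigr)=a_{j+1,n}\bigl(1-\rho_j(n)\bigr).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:signs}
Consider a radial structure with $K\geq0$ finite positive coatings, $\kappa\in[0,\infty]$, and $\sigma\not\equiv1$.
Then $\G_n=0$ for at most $K$ integers $n\geq1$.
\end{theorem}

For $\kappa\in\{0,\infty\}$ and the lowest consecutive orders, this is the boundary exclusion behind the degree argument of Sun and Deng \cite{SD}.
We give an independent proof of the general statement.
The role of divided differences is played by signs attached to rational interpolants.

\subsection{Interpolation by ladder functions}

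For $\mu\in\R$ and a real polynomial $P$ that is positive on $[0,\infty)$, put
\[
 Z_{\mu,P}(\lambda)=\mu\lambda+\frac1\pi\int_\R\frac{\lambda}{\lambda^2+\xi^2}\,\frac{\mathrm d\xi}{P(\xi^2)}.
\]
If $\mu\geq0$, we call $Z_{\mu,P}$ a \emph{ladder function}, after the electrical networks with these admittances.
Its \emph{order} is $\deg P+1$ if $\mu>0$, and $\deg P$ if $\mu=0$.
A ladder function of positive order has \emph{type} $+$ if $\mu>0$, and type $-$ if $\mu=0$.
Those of order zero are the positive constants.

Fix $0<\lambda_1<\cdots<\lambda_N$.
Let $\mathcal P$ be the set of $y\in\R^N$ such that $\sum c_ny_n/\lambda_n>0$ whenever $c\neq0$ and $\sum c_n/(\lambda_n^2+x)\geq0$ for all $x\geq0$.
This set is open.
It contains the value vectors of ladder functions and of Poisson integrals of positive functions.
Part (b) of the next lemma is a case of the degree-constrained interpolation in \cite{BGL}, with the spectral zeros placed at infinity, and we follow their method.

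\begin{lemma}\label{lem:ladder}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The reciprocal of a ladder function is a ladder function of the same order and, if the order is positive, of opposite type.
\item For $y\in\mathcal P$ and $1\leq k\leq N$, exactly one ladder function of order less than $k$ takes the values $y_1,\ldots,y_k$ at $\lambda_1,\ldots,\lambda_k$.
\item For $k\geq2$, let $s_k(y)$ be the type of this function if its order is $k-1$, and let $s_k(y)=0$ otherwise.
The pairs $(\mu,P)$ with $\mu\in\R$ and $\deg P=k-2$ are local coordinates for $(y_n)_{n\leq k}=(Z_{\mu,P}(\lambda_n))_{n\leq k}$, and in them $s_k=\operatorname{sign}\mu$.
The sets $\{s_k=+\}$ and $\{s_k=-\}$ are open.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $P(-\lambda^2)=S(\lambda)S(-\lambda)$, where $S$ is real and has its zeros in $\operatorname{Re}\lambda<0$.
By residues, $Z=Z_{\mu,P}$ equals $T/S$ for a real polynomial $T$.
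We have $\operatorname{Re}Z>0$ on the closed right half-plane and $\operatorname{Re}Z(i\xi)=|S(i\xi)|^{-2}$.
Hence $1/Z$ is holomorphic there and $\operatorname{Re}(1/Z)(i\xi)=|T(i\xi)|^{-2}$.
At infinity, $Z\sim\mu\lambda$ for type $+$, and $Z\sim c/\lambda$ with $c>0$ for type $-$.
So $\deg T=\deg S\pm1$ respectively, and the Poisson representation of $1/Z$ proves the claim.

(b) Put $\omega(x)=\prod_{n\leq k}(\lambda_n^2+x)$ and $\langle f\rangle=\pi^{-1}\int_\R f(\xi^2)\omega(\xi^2)^{-1}\dd\xi$.
For a polynomial $R$ of degree less than $k$, write $R/\omega=\sum c_n/(\lambda_n^2+x)$ and set $\ell(R)=\sum c_ny_n/\lambda_n$.
Let $R_{k-1}=\sum c_n$ be the coefficient of $x^{k-1}$ in $R$.
Then $Z_{\mu,P}$ interpolates the data if and only if
\begin{equation}\label{eq:moments}
 \ell(R)=\mu R_{k-1}+\langle R/P\rangle\qquad\text{for all such }R.
\end{equation}

Consider the cone of these polynomials that are nonnegative on $[0,\infty)$.
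On it, $\ell(P)-\langle\log P\rangle$ is lower semicontinuous, and it is coercive because $y\in\mathcal P$.
Let $P$ be a minimizer.
One-sided differentiation gives $e(R):=\ell(R)-\langle R/P\rangle\geq0$ on the cone.
In particular $\langle1/P\rangle<\infty$, so $P$ is positive on $[0,\infty)$.
The variations $\pm1$ and $\pm P$ are therefore admissible, and $e(1)=e(P)=0$.
For $i<k-1$ and $\varepsilon>0$, the polynomials $\varepsilon x^{k-1}+C_\varepsilon\pm x^i$ lie in the cone when $C_\varepsilon$ is large.
Hence $e(x^i)=0$.
Thus \eqref{eq:moments} holds with $\mu=e(x^{k-1})\geq0$ and $\mu P_{k-1}=0$, which proves existence.

If $(\mu,P)$ and $(\tilde\mu,\tilde P)$ satisfy \eqref{eq:moments} and both degrees are less than $k$, the choice $R=P-\tilde P$ gives
\begin{equation}\label{eq:injective}
 \bigl\langle(P-\tilde P)^2/(P\tilde P)\bigr\rangle=(\mu-\tilde\mu)(P_{k-1}-\tilde P_{k-1}).
\end{equation}
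For ladder functions of order less than $k$, the right side is $-\mu\tilde P_{k-1}-\tilde\mu P_{k-1}\leq0$.
So $P=\tilde P$, and then $\mu=\tilde\mu$.

(c) Let $(\dot\mu,\dot P)$ lie in the kernel of the differential.
Differentiating \eqref{eq:moments} and taking $R=\dot P$ gives $\langle\dot P^2/P^2\rangle=0$, so $\dot P=0$ and $\dot\mu=0$.
Thus $(\mu,P)$ are local coordinates.
The equality $s_k=\operatorname{sign}\mu$ is clear for $\mu\geq0$.
If $\mu<0$ and $s_k\neq-$, the ladder interpolant has $\tilde P_{k-1}=0$.
Then \eqref{eq:injective} forces $\tilde P=P$ and $\tilde\mu=\mu<0$, which is impossible.
Finally, the coordinates show that $\{s_k=+\}$ is open.
By (a) and (b), inverting all entries of $y$ preserves $\mathcal P$ and reverses each $s_k$, so $\{s_k=-\}$ is open too.
\end{proof}

\subsection{Counting the neutral orders}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
\emph{Step 1: reductions.}
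Deleting inactive interfaces, we may assume that all $\gamma_j\neq0$.
The case $K=0$ is then immediate, so let $K\geq1$.
Put $t=\log r$ and $t_j=\log r_j$.
In the $j$-th coating set
\[
 Y(t,\lambda)=\sigma_j\frac{1+e^{-2\lambda(t-t_{j-1})}\rho_{j-1}(\lambda)}{1-e^{-2\lambda(t-t_{j-1})}\rho_{j-1}(\lambda)}.
\]
By \eqref{eq:recursion}, $Y$ is continuous across the interfaces and
\begin{equation}\label{eq:riccati}
 \partial_tY=\lambda\sigma-\lambda Y^2/\sigma,\qquad Y(t_0,\lambda)=\kappa.
\end{equation}
Moreover, $\G_n=0$ if and only if $Y(t_K,n)=1$.
Since $\rho_j(\lambda)\to\gamma_j\neq0$ as $\lambda\to\infty$, the analytic function $Y(t_K,\cdot)$ is nonconstant, and $Y(t_{j-1},\cdot)\not\equiv\sigma_j$ for $1\leq j\leq K$.

Suppose that $Y(t_K,\cdot)-1$ has $N\geq2$ distinct positive zeros.
We must show $N\leq K$.
For all $c$ close to $1$ on a suitable side, $Y(t_K,\cdot)-c$ has at least $N$ simple positive zeros: choose the side on which at least half of the zeros of even order split.
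Simple zeros persist under perturbation, so we may assume $0<\kappa<\infty$.
Avoiding countably many $c$, we obtain $0<\lambda_1<\cdots<\lambda_N$ with $Y(t_K,\lambda_n)=c$ and $Y(t_{j-1},\lambda_1)\neq\sigma_j$ for all $j$.

The path $y(t)=(Y(t,\lambda_n))_{n\leq N}$ joins two constant vectors.
It lies in $\mathcal P$, because $Y(t,\cdot)$ is bounded and holomorphic with positive real part in the right half-plane.
Define $s_1=\operatorname{sign}(y_1-\sigma)$.
Along the path, $s_1$ is constant and nonzero in each coating.

\emph{Step 2: a crossing rule.}
Let a solution of \eqref{eq:riccati} in $\mathcal P$ have $s_k=0$ and $s_{k-1}\neq0$ at a time inside a coating.
We claim that $s_k=s_{k-1}$ just before this time and $s_k=-s_{k-1}$ just after it.

For $k=2$ we have $s_2=\operatorname{sign}(y_2-y_1)$.
The claim follows because $(y_2-y_1)'=(\lambda_2-\lambda_1)(\sigma-y_1^2/\sigma)$ when $y_1=y_2$.

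Let $k\geq3$.
Equation \eqref{eq:riccati} is invariant under $(Y,\sigma)\mapsto(1/Y,1/\sigma)$, so we may assume $s_{k-1}=-$.
By uniqueness, the interpolants at the levels $k$ and $k-1$ coincide, and they equal $Z=Z_{0,P}$ with $\deg P=k-2$.
Use the coordinates of Lemma~\ref{lem:ladder}(c).
The vector $(\lambda_n)$ is $\partial_\mu$.
The vector $(-\lambda_ny_n^2)$ generates the flow $1/Z\mapsto1/Z+h\lambda$.
For small $h$ this flow preserves the order and type of $Z$, so it is tangent to $\{\mu=0\}$.
Hence $\mu'=\sigma>0$, and $s_k$ passes from $-$ to $+$.

\emph{Step 3: a monotone count.}
Call a time inside a coating \emph{regular} if all $s_k\neq0$.
At such a time let $V$ be the number of $k\in\{2,\ldots,N\}$ with $s_k=s_{k-1}$.
Regular times are dense.
Indeed, the zero set of each $s_k$ is closed, and by Step 2 it contains an interval only if that of $s_{k-1}$ does.

Ladder functions of order $d$ and given type depend smoothly on $d+1$ parameters.
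Hence $\{s_k=0\}$ has codimension at least one, and $\{s_k=s_{k-1}=0\}$ has codimension at least two for $k\geq3$.
Almost every nearby solution therefore avoids the first sets at the interfaces and the second sets at all times.
Along such a solution, a zero of $s_k$ destroys the agreement of $s_k$ with $s_{k-1}$ and creates at most one other agreement.
So $V$ does not increase inside a coating.
At an interface only $s_1$ can change, so $V$ increases by at most one.
By approximation, the resulting inequalities between regular times hold for our path and for all nearby solutions.
Choose regular times $t'<t''$ in the first and last coatings respectively.
Then
\begin{equation}\label{eq:V}
 V(t'')\leq V(t')+K-1.
\end{equation}

\emph{Step 4: the two ends.}
Start from a constant $Z$ and apply alternately $Z\mapsto Z+h\lambda$ and $1/Z\mapsto1/Z+h\lambda$, with successively smaller $h>0$.
Each step raises the order by one and preserves the signs $s_k$ already obtained.
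Thus a positive constant vector is a limit of points at which $s_2,\ldots,s_N$ alternate, with either initial sign.
Adding instead successively smaller positive leading terms to $P$ in $Z_{0,P}$, and inverting if necessary, we see that it is also a limit of points with $s_2=\cdots=s_N$, with either sign.

So $y(t_0)$ is a limit of initial values with $V=0$, and Step 3 gives $V(t')=0$.
Likewise, $y(t_K)$ is a limit of terminal values with $V=N-1$, and solving backward gives $V(t'')=N-1$.
Now \eqref{eq:V} yields $N\leq K$.
\end{proof}

\subsection{Widely separated radii}

Put $\tau=\max_j\tau_j$, $g_j=\prod_{i=1}^j\tau_i^i$, and $T_j(n)=g_jx_j^n$, so that
\begin{equation}\label{eq:T}
 T_j(n)/T_{j-1}(n)=\tau_j^{\,j-n}.
\end{equation}
Write $J=D_\eta\G$.
Constants in $O(\tau)$ depend only on $K$.
The existence of a radial root, which follows again from part (a) below, is due to \cite{SD}.

\begin{lemma}\label{lem:separated}
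\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Radial roots are bounded, uniformly for $\kappa\in[0,\infty]$ and for compact sets of strictly increasing radii.
The Brouwer degree of $\eta\mapsto\G$ is one.
\item If $\tau$ is small, the root is unique and $\det J>0$.
For $1\leq j\leq K$ and $n\geq1$, it satisfies
\begin{gather}
 \gamma_j=(-1)^j\gamma_0g_j(1+O(\tau)),\qquad
 \rho_j(n)=O(\tau),\qquad
 \sigma_j,\ a_{j,n}=1+O(\tau),\label{eq:root}\\
 |b_{j,n}|=|\gamma_0|\min\{T_{j-1}(n),T_j(n)\}(1+O(\tau)).\label{eq:b}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cube} and Theorem~\ref{thm:signs}, $\G$ has no zero on the boundary of the cube $\eta\in[-\infty,\infty]^K$.
This gives the bound in (a), and it shows that the degree is independent of $\kappa$ and the radii.

Now consider any root, with $\tau$ small.
The recursion \eqref{eq:recursion} reads
\[
 x_j^n\rho_j(n)=\bigl(\gamma_jx_j^n+x_{j-1}^n\rho_{j-1}(n)\bigr)(1+O(\tau)).
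\]
Iterate it outward from the core, and also inward from $\rho_K(n)=0$ when $n\leq K$.
This gives
\begin{align}
 x_{j-1}^n\rho_{j-1}(n)&=\sum_{i<j}\gamma_ix_i^n(1+O(\tau))&&(n\geq1),\label{eq:out}\\
 x_{j-1}^n\rho_{j-1}(n)&=-\sum_{i\geq j}\gamma_ix_i^n(1+O(\tau))&&(n\leq K).\label{eq:in}
\end{align}
Write $\gamma_i=(-1)^ig_i\zeta_i$.
For $n\leq K$, \eqref{eq:T} gives $T_{n-1}(n)=T_n(n)$, and every other $T_i(n)$ is at most $\tau T_n(n)$.
So \eqref{eq:out} with $j=K+1$ becomes $\zeta_n-\zeta_{n-1}=O(\tau)\max_i|\zeta_i|$.
Hence $\zeta_i=\gamma_0(1+O(\tau))$, and \eqref{eq:root} follows from \eqref{eq:recursion} and \eqref{eq:amplitudes}.
If $j\leq n$, the term $i=j-1$ dominates \eqref{eq:out}.
If $j>n$, the term $i=j$ dominates \eqref{eq:in}.
This proves \eqref{eq:b}.

By \eqref{eq:sensitivity} and \eqref{eq:amplitudes},
\[
 J_{nj}=\sigma_j\bigl[a_{j,n}^2x^n-b_{j,n}^2x^{-n}\bigr]_{x=x_{j-1}}^{x=x_j}=x_j^n(1+O(\tau)).
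\]
The identity permutation dominates the determinant, so $\det J>0$ at every root.
The number of roots therefore equals the degree.
For $\kappa=1$ we have $\sum_{j=0}^K\log\frac{1+\gamma_j}{1-\gamma_j}=0$, and \eqref{eq:root} forces all $\gamma_j=0$.
Thus $\eta=0$ is the only root in that case, and the degree is one.
\end{proof}

\section{Proofs of the global \texorpdfstring{$C_Q$}{CQ}-symmetric results}\label{sec:proofs}

\subsection{The antipodal argument}

We use Borsuk's theorem in two standard forms \cite[\S4]{Deimling}.
A continuous map $[-1,1]^K\to\R^K$ that is odd on the boundary has a zero.
An odd continuous map into $\R^K$ from the boundary of a bounded symmetric open neighborhood of $0\in\R^{K+1}$ has a zero.
The separation argument below is the usual one from global bifurcation theory \cite{Rabinowitz}.

\begin{proof}[Proof of Theorem~\ref{thm:continuation}]
By Lemma~\ref{lem:cube}, $\G(\kappa,\eta)$ is continuous for $\kappa\in[0,\infty]$ and $\eta\in[-\infty,\infty]^K$.
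When $\eta$ lies on the boundary of this cube, $\G$ does not depend on $\kappa$.
There Lemma~\ref{lem:duality} gives
\[
 \G(\kappa,-\eta)=\G(1/\kappa,-\eta)=-\G(\kappa,\eta).
\]
The first form of Borsuk's theorem yields a zero in the closed cube.

By Lemma~\ref{lem:duality}, $\G$ is also an odd function of $(\log\kappa,\eta)\in\R^{K+1}$.
If $\mathcal C$ were bounded, it would be a compact component of the closed zero set.
It would then have a bounded open neighborhood $O$ with no zero on $\partial O$.
The boundary of $O\cap(-O)$ would contain no zero either, contrary to the second form.
This proves (a).

Suppose that $\G$ vanishes at a boundary point $\eta$, and let $j$ be the largest index with $|\eta_j|=\infty$.
By duality we may assume $\sigma_j=0$, and \eqref{eq:bare} gives $j<K$.
Hence boundary zeros exist exactly when the geometry is exceptional.
Otherwise all zeros are finite, and by compactness they are bounded uniformly in $\kappa$.
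The projection of $\mathcal C$ to the $\log\kappa$ axis is then unbounded, connected, and symmetric.
It is therefore all of $\R$.
\end{proof}

\subsection{Nonexceptional geometries}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The absence of zeros on the compact boundary of the cube is an open condition by Lemma~\ref{lem:cube}.

Consider a conformal geometry in which $D_j$ is insulating for some $j\geq1$.
Outside $D_j$, transport by $\Phi$ the radial solution with the same radii and conductivities.
The transmission and Neumann conditions are preserved.
The exterior field is $w^n+b_{K+1,n}\bar w^{-n}$, where $w=z(1+O(|z|^{-Q}))$.
For $n\leq K<Q$, the function $w^n-z^n$ is holomorphic and decays at infinity.
So the transported field is $U_n$, and its coefficient of $\bar z^{-n}$ is $b_{K+1,n}$.
By \eqref{eq:expansion} and duality, $\G$ coincides with the radial map on the whole boundary of the cube.
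Theorem~\ref{thm:signs} shows that the geometry is not exceptional, and Lemma~\ref{lem:separated} gives
\begin{equation}\label{eq:degree}
 \deg(\eta\mapsto\G)=1\quad\text{for every conformal geometry and every }\kappa.
\end{equation}

For density, we remove the zeros with $D_j$ insulating successively for $j=K-1,\ldots,1$.
Suppose that this has been done for all indices larger than $j$.
Make $D_j$ insulating and write $\eta=(\eta_{j+1},\ldots,\eta_K)$.
By Lemma~\ref{lem:cube}, the geometry has a neighborhood $\mathcal N$ in which the earlier exclusions persist and all zeros $\eta$ lie in a fixed compact box $\mathcal K\subset\R^{K-j}$.
It suffices to find arbitrarily close geometries with no zero in $\mathcal K$.

Let $\eta$ be a zero for the present geometry.
By \eqref{eq:bare} there is a largest index $i>j$ with $\eta_i\neq0$, and then $\gamma_i\neq0$.
The functions $|\nabla U_n|^2$, $n\leq K$, are real analytic outside $\overline{D_i}$ and grow like $|z|^{2n-2}$.
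So they are linearly independent on every open subset of that region.
By compactness of the zero set, we can therefore choose points $z_1,\ldots,z_L$ with distinct $C_Q$-orbits such that the matrix
\[
 \bigl(\gamma_{i(l)}|\nabla U_n(z_l)|^2\bigr)_{n\leq K,\ l\leq L}
\]
has rank $K$ at every zero.
Here $z_l$ lies outside $\overline{D_{i(l)}}$, in an arbitrarily thin prescribed collar of $\partial D_{i(l)}$.

Let $E_l$ be the orbit of a small disk about $z_l$.
For $v\in(-1,1)^L$, replace the conductivity in $E_l$ by
\begin{equation}\label{eq:HS}
 \sigma_{i+1}\frac{1+v_l\gamma_i}{1-v_l\gamma_i},\qquad i=i(l).
\end{equation}
By \eqref{eq:sensitivity}, the resulting map $\G(\eta,v)$ is a submersion at all its zeros with $\eta\in\mathcal K$ and $v$ small.
These zeros lie on a manifold of dimension $L-j<L$.
Hence there is a small $v\in(0,1)^L$ for which $\G(\cdot,v)$ has no zero in $\mathcal K$.

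The number \eqref{eq:HS} is the effective conductivity of the Hashin--Shtrikman assemblage of disks of phase $i$, with area fraction $v_l$, coated by phase $i+1$ \cite{HS,Tartar}.
Fill $E_l$ symmetrically with finitely many disjoint coated disks of this kind, leaving phase $i+1$ in the remainder.
As their diameters and the uncovered area tend to zero, the conductivities $H$-converge to \eqref{eq:HS}, so $\G$ converges for each $\eta$.
The convergence is uniform on $\mathcal K$, because \eqref{eq:sensitivity} and \eqref{eq:energy} give a common Lipschitz bound in $\eta$.
Fix a filling with no zero in $\mathcal K$.

Finally, join the disks of phase $i$ to $D_i$ by disjoint thin channels inside the collar, symmetrically and with rounded corners.
The new domains are simply connected, and the geometry lies in $\mathcal N$.
As the widths tend to zero, the conductivities converge almost everywhere, so $\G$ again converges uniformly on $\mathcal K$.
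Sufficiently thin channels therefore leave no zero in $\mathcal K$.
\end{proof}

\subsection{A root of negative index}

\begin{proof}[Proof of Theorem~\ref{thm:nonunique}]
At $\kappa=1$ and $\eta=0$, formula \eqref{eq:sensitivity} gives $J_{nj}=\frac n\pi\int_{\mathcal A_j}|z|^{2n-2}\dd x$.
It suffices to find a conformal geometry with $\det J<0$.
For $\kappa$ near one, the implicit-function theorem then gives a root of index $-1$, and \eqref{eq:degree} forces another root.

Fix $0<\beta<1/(Q+1)$.
For a large integer $N$, take $r_j=e^{j/(NQ)}$ for $j=0,1,2$, and
\[
 \Phi(w)=w+\beta w^{1-Q}+\frac{\beta\,w^{1-NQ}}{1-NQ}+\frac{\beta\,w^{1-(N+1)Q}}{1-(N+1)Q}.
\]
The shape norm is $(Q+1)\beta<1$, so $\Phi$ is univalent on $|w|\geq1$ \cite[Lemma~2.1]{DLT}.
We have
\[
 \Phi'(w)=1-(Q-1)\beta w^{-Q}+\beta w^{-NQ}(1+w^{-Q}).
\]
Write $w=e^{s/(NQ)+i\theta}$ with $0\leq s\leq2$, and let $N\to\infty$.
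Then $|\Phi|^2$ tends uniformly to $g=1+\beta^2+2\beta\cos Q\theta$.
The cross term in $|\Phi'|^2$ disappears from the integrals by the Riemann--Lebesgue lemma.
Thus, for $n,j\in\{1,2\}$,
\[
 \frac{NQ}{2n}J_{nj}\longrightarrow A_n+c_jB_n,\qquad c_j=\beta^2\int_{j-1}^je^{-2s}\dd s.
\]
Here $A_n$ and $B_n$ are the angular means of $g^{n-1}|1-(Q-1)\beta e^{-iQ\theta}|^2$ and $g^{n-1}(2+2\cos Q\theta)$.
The limiting determinant is
\[
 (c_2-c_1)(A_1B_2-A_2B_1)=2\beta\bigl(1+(Q-1)\beta\bigr)^2(c_2-c_1)<0.
\]
Fix $N$ so that the leading $2\times2$ minor of $J$ is negative.
For $k\geq3$ we have $J_{nk}=r_k^{2n}(1+o(1))$ as $r_k\to\infty$.
Hence the leading minor of size $k$ has the sign of the preceding one when $r_k$ is large.
Choosing $r_3,\ldots,r_K$ successively gives $\det J<0$.
\end{proof}

\section{The principal result: cancellation without symmetry}\label{sec:free}

\subsection{The interface determinants and the main theorem}

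We first recall the conditional theorem of \cite{DLT}.
Let $\bar\eta$ be a radial root for the radii $r=(r_0,\ldots,r_K)$, and consider the interfaces
\begin{equation}\label{eq:graphs}
 \partial D_j=\{(r_j+h_j(\theta))e^{i\theta}\},\qquad h_j\in C^{2,\alpha}(\R/2\pi\mathbb Z).
\end{equation}
The \emph{controls} are $\eta$ and the Fourier coefficients of $h_1,\ldots,h_K$ of orders $1\leq q\leq2K+1$.
All other data, including the whole core perturbation $h_0$, are \emph{free}.

Let $d_{j,n}e^{in\theta}$ and $f_{j,n}e^{in\theta}$ be the values of $U_n$ and $\sigma\partial_rU_n$ on $|z|=r_j$ for the radial structure, and set
\begin{equation}\label{eq:C}
 C^\pm_{j,mn}=r_j(\sigma_j-\sigma_{j+1})
 \Bigl[\frac{f_{j,m}f_{j,n}}{\sigma_j\sigma_{j+1}}\mp\frac{mn}{r_j^2}d_{j,m}d_{j,n}\Bigr].
\end{equation}
For $1\leq q\leq2K+1$ put $p=\lfloor q/2\rfloor$.
Let $S_q$ be the $K\times K$ matrix with columns $j=1,\ldots,K$ and with the rows
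\[
 (C^+_{j,m,q-m})_j\quad(1\leq m\leq p),\qquad\text{followed by}\qquad
 (C^-_{j,m,m+q})_j\quad(1\leq m\leq K-p).
\]
Call the root \emph{nondegenerate} if
\[
 \Delta:=\det J\prod_{q=1}^{2K+1}\det S_q\neq0.
\]

At a nondegenerate root, the derivative of the $4K^2+3K$ independent real CGPTs in \eqref{eq:triangle} with respect to the controls is invertible.
Consequently, all sufficiently small free data determine locally unique, real-analytic controls for which \eqref{eq:triangle} holds.
For $0<\kappa<\infty$, this is \cite[Theorem~6.2]{DLT} and its proof.
For $\kappa=0$ the same proof applies on the complement of the core: the pulled-back problem \eqref{eq:variational} is coercive there, and the controlled deformations are supported away from the core.
The case $\kappa=\infty$ follows by duality.

\begin{theorem}\label{thm:main}
Let $K\geq1$ and $\kappa\in[0,\infty]\setminus\{1\}$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
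\item There is a nonzero real polynomial $\Theta_{K,\kappa}$ such that all radii $0<r_0<\cdots<r_K$ with $\Theta_{K,\kappa}(r)\neq0$ have a nondegenerate radial root.

\item For arbitrary radii $0<r_0<\cdots<r_K$, there is a radial root $\bar\eta$ with the following property.
For every $\varepsilon>0$ there is $\delta>0$ such that each core with $B_{r_0-\delta}\subset D_0\subset B_{r_0+\delta}$ admits $K$ coatings \eqref{eq:graphs} satisfying \eqref{eq:triangle}.
Here $h_1,\ldots,h_K$ are trigonometric polynomials of degree at most $2K+1$, and $|\eta-\bar\eta|+\max_j\|h_j\|_{C^2}<\varepsilon$.

\item The degree $2K+1$ is optimal.
On geometries sufficiently close to any given system of $K+1$ concentric circles, no choice of coating conductivities cancels all CGPTs with $m+n\leq2K+2$.
\end{enumerate}
\end{theorem}

The core in (b) needs no symmetry.
If $\kappa$ is finite and positive and the core is $C^{2,\alpha}$, then \eqref{eq:triangle} is the hypothesis of \cite[Lemma~7.2]{DLT}.
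So the near-cloaking estimate of order $2K+2$ in \cite[Section~7]{DLT} now holds for asymmetric structures with any number $K$ of coatings.
One further coating removes the restriction on the core.

\begin{corollary}\label{cor:anycore}
Let a core $D\Subset B_R$ carry any bounded, uniformly positive measurable conductivity, and let $R'>R$.
For every $K$, there are $K+1$ coatings with finite positive constant conductivities for which \eqref{eq:triangle} holds.
Their outer boundaries are strictly convex, real analytic, and contained in $\{R\leq|z|<R'\}$.
\end{corollary}

\subsection{Nondegeneracy at separated radii}

\begin{proposition}\label{prop:seed}
There is $\tau_*>0$, depending only on $K$, with the following property.
If $\kappa\neq1$ and
\begin{equation}\label{eq:seed}
 \tau_1\leq\tau_*,\qquad \tau_{j+1}\leq\tau_j^{2K}\quad(1\leq j<K),
\end{equation}
then the radial root is unique and nondegenerate.
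\end{proposition}

\begin{proof}
Lemma~\ref{lem:separated} gives uniqueness and $\det J>0$.
It also gives $\gamma_0\neq0$, since otherwise all $\gamma_j$ would vanish and $\kappa=1$.
Fix $q$ and multiply column $j$ of $S_q$ by $r_j^{q+1}W_j$, where
\[
 W_j=1\quad(0\leq j\leq p),\qquad W_j=\tau_j^{\,q-p-1/2}W_{j-1}\quad(j>p).
\]
Since $q-p\geq1$, all $W_j\leq1$.
We show that, after scaling the rows, the matrix tends to an invertible triangular matrix as $\tau\to0$.
Let $e_1,\ldots,e_K$ be the coordinate row vectors, and let $e_0=0$.

Consider first a row with $m+n=q$ and $m\leq p$.
For $l=j$ and $l=j+1$ we have $2b_{l,n}r_j^{-n}=d_{j,n}-r_jf_{j,n}/(n\sigma_l)$.
Multiply these identities for $m$ and $n$, and then multiply by $\sigma_l$.
The mixed terms do not depend on $l$, so subtraction gives the exact formula
\begin{equation}\label{eq:telescoping}
 r_j^{q+1}C^+_{j,mn}=4mn(\Pi_{j+1}-\Pi_j),\qquad \Pi_l:=\sigma_lb_{l,m}b_{l,n}.
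\end{equation}
Here $\Pi_{K+1}=0$ because $m\leq K$.
By \eqref{eq:T} and \eqref{eq:b}, for $1\leq l<K$ and $k\geq1$,
\[
 \frac{|b_{l+1,k}|}{|b_{l,k}|}=(1+O(\tau))
 \begin{cases}\tau_l^{\,l-k},&l<k,\\ \tau_{l+1}^{\,l+1-k},&l\geq k.\end{cases}
\]
For $l<m$ this gives $\Pi_l=O(\tau)\Pi_{l+1}$.
For $m\leq l<K$, we use $n\leq2K$ and \eqref{eq:seed} to get
\[
 |\Pi_{l+1}/\Pi_l|\leq2\tau_{l+1}\tau_l^{1-2K}\leq2\tau.
\]
Thus $\Pi_m$ dominates all other $\Pi_l$.
The row, divided by $4mn\Pi_m$, tends to $e_{m-1}-e_m$.

Consider next a row with $n=m+q$ and $m\leq K-p$.
By \eqref{eq:root} and \eqref{eq:C}, its $j$-th entry is $4mn\gamma_jx_j^nW_j(1+O(\tau))$.
Up to a factor $1+O(\tau)$, the ratio of the moduli of entries $j$ and $j-1$ is
\[
 \tau_j^{\,j-n}\quad(j\leq p),\qquad \tau_j^{\,j-p-m-1/2}\quad(j>p).
\]
This ratio tends to infinity for $j\leq p+m$ and to zero for $j>p+m$.
The row, divided by its entry in column $p+m$, tends to $e_{p+m}$.

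The limiting matrix is lower triangular with diagonal entries $\pm1$.
All errors are $O(\tau^{1/2})$, uniformly in $\kappa$, so $\det S_q\neq0$ when $\tau_*$ is small.
\end{proof}

\subsection{Continuation to arbitrary radii}

We use standard properties of semialgebraic sets \cite[Chapter~2]{BCR}.
We also use that a real algebraic curve has an even number of half-branches at each point \cite[Lemma~3.3]{Milnor}.

\begin{proposition}\label{prop:dense}
Let $\kappa\neq1$.
For all radii $r$ there is a radial root $\bar\eta$ such that $(r,\bar\eta)$ is a limit of pairs $(r',\eta')$, where $\eta'$ is a nondegenerate root for $r'$.
\end{proposition}

\begin{proof}
Let $r(t)$, $0\leq t\leq1$, be the segment from radii satisfying \eqref{eq:seed} to $r$.
On $X=[0,1]\times(0,\infty)^K$, the functions $\G_n$ and $\Delta$ are rational in $(t,\sigma_1,\ldots,\sigma_K)$, with nonvanishing denominators.
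The set $\{\G=0\}\subset X$ is compact by Lemma~\ref{lem:separated}(a).

The semialgebraic set $\Gamma^\circ=\{\G=0,\ \Delta\neq0\}\subset X$ is locally a graph over $t$.
Its Zariski closure $\widehat\Gamma\subset\R^{K+1}$ is therefore a real algebraic curve, on which the numerators of the $\G_n$ vanish.
Each irreducible component of $\widehat\Gamma$ meets $\Gamma^\circ$, so the numerator of $\Delta$ has only finitely many zeros on $\widehat\Gamma$.
Hence $\Gamma=\widehat\Gamma\cap X$ is a compact set of roots, and $\Gamma\setminus\Gamma^\circ$ is finite.

Topologically, $\Gamma$ is a finite graph.
Its vertices with $0<t<1$ have even degree.
By Proposition~\ref{prop:seed}, it has exactly one point with $t=0$, and that point has degree one.
A finite graph has an even number of vertices of odd degree, so $\Gamma$ has such a vertex with $t=1$.
This vertex is not isolated, and it is therefore a limit of points of $\Gamma^\circ$.
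\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The set of radii having a nondegenerate root is semialgebraic by the Tarski--Seidenberg theorem, and it is dense by Proposition~\ref{prop:dense}.
Its complement among the admissible radii is semialgebraic with empty interior.
It therefore lies in the zero set of a nonzero polynomial.

(b) Take $\bar\eta$ from Proposition~\ref{prop:dense}, and choose a nondegenerate pair $(r',\eta')$ so close to $(r,\bar\eta)$ that the required bound holds for it with $\varepsilon/2$.
Dilation preserves nondegenerate roots, so we may assume $r_0'=r_0$.
The differences $r_j'-r_j$ will be the constant terms of the $h_j$.
For the core $B_{r_0}$, the map from the controls to the CGPTs in \eqref{eq:triangle} is a local diffeomorphism at this root.
It thus has degree $\pm1$ on a small closed ball of controls.
By Lemma~\ref{lem:cube}, the map for the core $D_0$ converges to it uniformly on that ball as $\delta\to0$.
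For small $\delta$ it has the same degree, and hence a zero.

(c) By Theorem~\ref{thm:signs} and Lemma~\ref{lem:cube}, the radial map $(\G_1,\ldots,\G_{K+1})$ has no zero for $(\sigma_1,\ldots,\sigma_K)\in[0,\infty]^K$.
By compactness and Lemma~\ref{lem:cube}, the same is true for all nearby geometries.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:anycore}]
By Theorem~\ref{thm:main}(a) and dilation, there is a nondegenerate root for $\kappa=0$ with radii $R=r_0<\cdots<r_K<R'$.
Fix a small ball of controls as in the proof of (b), on which all interfaces are strictly convex and lie in $B_{R'}$.
Now give $B_R\setminus\overline D$ a small positive conductivity $s$, and choose $R_0<R$ with $D\subset B_{R_0}$.
By \eqref{eq:variational}, the response lies, as a quadratic form, between those obtained with conductivity $0$ and $\infty$ in $B_{R_0}$.
By Lemma~\ref{lem:cube}, both tend to the response with $B_R$ insulating as $s\to0$, uniformly in the controls.
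The degree argument of (b) again gives a zero.
\end{proof}

\subsection{A degenerate two-coating example}

The polynomial in Theorem~\ref{thm:main}(a) cannot be omitted.

\begin{proposition}
Let $K=2$ and $\kappa\neq1$.
There are radii for which the radial root is unique and $\det S_2=0$.
\end{proposition}

\begin{proof}
Take $r_1=1$, let $s=\tau_2$ range over $[1/2,2/3]$, and let $\tau_1\to0$.
The equations for a root are $\gamma_2+s^n\rho_1(n)=0$ for $n=1,2$, where $\rho_1(n)=(\gamma_1+\tau_1^n\gamma_0)(1+O(\tau_1))$.
They force $\gamma_1,\gamma_2=O(\tau_1)$, so $\gamma_0$ has a nonzero limit.
At $\tau_1=0$ they form an invertible linear system for $(\gamma_1,\gamma_2)$.
Hence the root is unique and continuous in $s$ for small $\tau_1$, and
\[
 \tau_1\gamma_0\sim-(1-s)\gamma_1,\qquad \gamma_2\sim-s^2\gamma_1.
\]
The rows of $S_2$ are $C^+_{j,1,1}$ and $C^-_{j,1,3}$.
In \eqref{eq:telescoping} we have $\Pi_1\sim(1-s)^2\gamma_1^2$ and $\Pi_2\sim s^2\gamma_1^2$, while $r_j^3C^-_{j,1,3}\sim12\gamma_jx_j^3$.
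Multiply column $j$ by $r_j^3$, and divide the rows by $4\gamma_1^2$ and $12\gamma_1$.
The determinant then tends to
\[
 \det\begin{pmatrix}2s-1&-s^2\\1&-1/s\end{pmatrix}=\frac{(s-1)(s^2+s-1)}{s}.
\]
This expression changes sign at $s=(\sqrt5-1)/2$, so $\det S_2$ vanishes at a nearby value of $s$.
\end{proof}

\end{document}
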